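\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bt}{b^{(2)}}
\newcommand{\Ht}{H^{(2)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Sutured manifolds, minimal cuts and $\ell^2$-Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute all $\ell^2$-Betti numbers of the pair $(M,R_-)$ for every sutured $3$-manifold $(M,R_+,R_-,\gamma)$. They are determined by the least complexity of a surface separating $R_-$ from $R_+$, and the same formula holds over every field. We also compute the $\ell^2$-Betti numbers of any compact $3$-manifold relative to any subcomplex, again over every field.
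\end{abstract}
\maketitle

\section{Introduction}

The boundary of a sutured manifold $(M,R_+,R_-,\gamma)$ is divided by a family $\gamma$ of annuli and tori into two surfaces $R_+$ and $R_-$. Both represent the same class in $H_2(M,\gamma;\Z)$. Tautness means, roughly, that both realize the Thurston norm $x_M$ of this class; our conventions are in Section~\ref{sec:def}. Herrmann showed that $\ell^2$-homology recognizes this property.

\begin{theorem}[{\cite[Theorem 1.1]{He18}}]\label{thm:H}
Let $(M,R_+,R_-,\gamma)$ be connected, irreducible and balanced, with $\pi_1(M)$ infinite and with $\gamma$ and $R_\pm$ incompressible. Then it is taut if and only if all $\ell^2$-Betti numbers of $(M,R_-)$ vanish.
\end{theorem}

We replace this vanishing criterion by an exact formula which needs none of the hypotheses.

Write $G=\pi_1(M)$. A \emph{cut} is a decomposition $M=W_-\cup W_+$ into compact $3$-dimensional submanifolds with $R_\pm\subset W_\pm$. The two sides are required to meet in a properly embedded surface $S$ whose boundary consists of one core circle of each annulus of $\gamma$. The sides and $S$ may be disconnected or empty, and we usually name the cut by $S$. A component of $W_\pm$ is \emph{isolated} if it is disjoint from $R_\pm$. Denote by $G_Z$ the image of $\pi_1(Z)$ in $G$ and put
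\[
c(S)=-\chi(S)+2\sum_{Z\text{ isolated}}\frac1{|G_Z|},\qquad c(M,\gamma)=\inf_S c(S),
\]
where $1/\infty=0$. The second term prevents trivial spheres from lowering $c$.

For a field $K$ we write $b^K_i$ for the $\ell^2$-Betti numbers over $K$ (see Section~\ref{sec:fields}). For $K=\C$ these are the usual numbers $\bt_i$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $(M,R_+,R_-,\gamma)$ be any connected sutured manifold and $K$ any field. Put $\varepsilon_\pm=1/|G|$ if $R_\pm=\emptyset$, and $\varepsilon_\pm=0$ otherwise. Then $b^K_0(M,R_-)=\varepsilon_-$, $b^K_3(M,R_-)=\varepsilon_+$, and
\begin{align*}
b^K_1(M,R_-)&=\varepsilon_--\tfrac12\big(\chi(R_+)+c(M,\gamma)\big),\\
b^K_2(M,R_-)&=\varepsilon_+-\tfrac12\big(\chi(R_-)+c(M,\gamma)\big).
\end{align*}
The infimum $c(M,\gamma)$ is attained. A cut attains it if and only if
\[
\bt_1(W_-,R_-;G)=\bt_1(W_+,R_+;G)=0 .
\]
\end{theorem}

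In the usual setting of sutured manifold theory, $c(M,\gamma)$ is the Thurston norm.

\begin{cor}\label{cor:norm}
Suppose that $M$ is irreducible, $G$ is infinite and $\gamma$ is incompressible, and put $x=x_M([R_-])$. Then for every field $K$
\[
b^K_1(M,R_-)=\frac{\chi_-(R_+)-x}{2},\qquad b^K_2(M,R_-)=\frac{\chi_-(R_-)-x}{2},
\]
and the other Betti numbers vanish. The image of $\Ht_1(R_-;G)\to\Ht_1(M)$ has dimension $\frac12(\chi_-(R_-)+x)$.
\end{cor}

Thus $b_2^K(M,R_-)$ measures exactly how far $R_-$ is from having minimal complexity, and $b_1^K(M,R_-)$ does the same for $R_+$. A lower bound of this kind for $\bt_2$ is \cite[Lemma 4.3]{He18}; the corollary shows that it is always sharp.

\begin{rem}
For $\partial M=\emptyset$ the main theorem expresses the computation of Lott and L\"uck \cite{LL95} as a minimum. For example, take a connected sum of lens spaces with fundamental groups of orders $p$ and $q$. The summing sphere is a minimal cut, and $\bt_1=1-\frac1p-\frac1q$.
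\end{rem}

Our second theorem replaces $R_-$ by an arbitrary complex, and it is the source of the independence of $K$. Every finitely generated subgroup $L\le G$ has a rational Euler characteristic $\chi(L)$. If $Y$ is a finite complex with a map to $M$, we put $\chi_G(Y)=\sum_Z\chi(G_Z)$, where $Z$ runs over the components of $Y$.

\begin{theorem}\label{thm:pairs}
Let $M$ be a compact connected $3$-manifold, orientable or not, let $f\colon Y\to M$ be a map from a finite CW-complex, and let $K$ be a field. Then
\[
b^K_1(M,Y)-b^K_0(M,Y)=\max_{Y'}\chi_G(Y')-\chi(G),
\]
where $Y'\to M$ runs over all extensions of $f$ to complexes obtained from $Y$ by attaching finitely many edges. In particular, if $Y$ is non-empty and connected, then
\[
b_1^K(M,Y)=\max\{\chi(L)\mid G_Y\le L\le G,\ L\text{ finitely generated}\}-\chi(G).
\]
If $Y$ is a subcomplex of a triangulation of $M$, then $b_3^K(M,Y)=\sum_Z1/|G_Z|$, summed over the components $Z$ of $M\setminus Y$ that miss $\partial M$. In this case all $b^K_i(M,Y)$ are independent of $K$.
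\end{theorem}

The closest earlier results concern subgroups. Jaikin-Zapirain \cite{Ja24} proved that compressed subgroups of free groups are $L^2$-independent, in characteristics $0$ and $2$. Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta \cite[Theorem 1.4]{JKS26} extended the statement in characteristic $0$ to torsion-free virtually free-by-cyclic groups. Together with \cite[Theorem 1.1]{KL24}, this gives the formula for $b_1^{\C}$ when $Y$ is connected and $G$ has cohomological dimension at most two.

We follow their strategy of showing that a certain submodule of a permutation module comes from a subgroup. Their proofs use coefficients in $\mathbb F_2$ and subgroups of index two. We use the comultiplication of the permutation module instead, which works over every field and allows torsion. To our knowledge the case of odd characteristic is new even for free groups (Corollary~\ref{cor:sub}).

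Theorem~\ref{thm:H} is an input to our proof of Theorem~\ref{thm:main}, while the proof of Theorem~\ref{thm:pairs} does not use it. In positive characteristic our Betti numbers are defined by division rings. We make no claim about mod $p$ homology growth along arbitrary towers of finite covers.

\subsection*{Outline of the content}
Section~\ref{sec:def} fixes notation and lists the results we quote. Section~\ref{sec:cuts} contains three elementary lemmas on cuts. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:norm} for $K=\C$. In Section~\ref{sec:pairs} we prove Theorem~\ref{thm:pairs}, which extends both to all fields. Two applications follow in Section~\ref{sec:app}.

\section{Definitions}\label{sec:def}

\subsection{Sutured manifolds}
A \emph{sutured manifold} is a compact oriented $3$-manifold $M$ with a decomposition $\partial M=R_+\cup\gamma\cup R_-$ into subsurfaces. Here $R_+\cap R_-=\emptyset$, and $\gamma$ is a disjoint union of tori and of annuli that join $R_+$ to $R_-$. We orient $R_+$ by the outward normal and $R_-$ by the inward normal.

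For a surface $S$ with components $S_j$ let $\chi_-(S)=\sum_j\max\{-\chi(S_j),0\}$. The \emph{Thurston norm} $x_M(\sigma)$ of $\sigma\in H_2(M,\gamma;\Z)$ is the least value of $\chi_-$ on embedded oriented surfaces representing $\sigma$. A surface is \emph{incompressible} if each component is $\pi_1$-injective, and \emph{sphere-free} if no component is a sphere.

The sutured manifold is \emph{balanced} if $\chi(R_+)=\chi(R_-)$. As in \cite{He18}, it is \emph{taut} if $M$ is irreducible and the surfaces $R_\pm$ are incompressible, have no disk or sphere components, and satisfy $\chi_-(R_\pm)=x_M([R_-])$.

\subsection{$\ell^2$-Betti numbers}
For a pair $B\subset A$ of subcomplexes of $M$, we write $\Ht_i(A,B;G)$ and $\bt_i(A,B;G)$ for the $\ell^2$-homology and Betti numbers of its preimage in the universal cover of $M$. If $B\not\subset A$, the notation refers to $(A,A\cap B)$. We use excision, long exact sequences, the Euler--Poincar\'e formula and Poincar\'e--Lefschetz duality freely \cite[Chapter 1]{Lu02}. We also use the following facts, for orientable $M$.
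\begin{enumerate}[label=(L\arabic*)]
\item\label{L0} $\bt_0(A,B;G)=\sum1/|G_Z|$, summed over the components $Z$ of $A$ that miss $B$.
\item\label{Lind} If the components of $A$ are $\pi_1$-injective, then $\bt_i(A,B;G)$ is the sum of the Betti numbers computed with their own fundamental groups.
\item\label{LL} If $M$ is irreducible, then $\bt_1(M)=0$ when $\partial M$ is empty or toroidal, and $\bt_2(M)=0$ when $G$ is infinite \cite{LL95}, \cite[Theorem 4.1]{Lu02}.
\item\label{Ltor} A component of $\partial M$ of positive genus has infinite image in $G$, because the kernel of $H_1(\partial M;\mathbb Q)\to H_1(M;\mathbb Q)$ is isotropic. Hence $\Ht_*(T;G)=0$ for every boundary torus $T$.
\end{enumerate}

\subsection{Betti numbers over an arbitrary field}\label{sec:fields}
Let $M$ be a compact connected $3$-manifold. Then $G$ has a locally indicable normal subgroup $\Gamma$ of finite index. Indeed, $G$ is virtually a free product of a free group and of groups of compact orientable aspherical $3$-manifolds \cite[Proposition 2.2]{KL24}. After passing to a further subgroup of finite index, every non-trivial factor has positive first Betti number \cite{Ag13,AFW15}. The factors are then locally indicable \cite{HS85}, and so is their free product.

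By the compact core and sphere theorems, every finitely generated subgroup of $\Gamma$ has a finite classifying space. For finitely generated $L\le G$ one has $\chi(L)=\chi(L\cap\Gamma)/[L:L\cap\Gamma]$.

Fisher and S\'anchez-Peralta \cite{FS23} proved that the group algebra of a finitely generated locally indicable $3$-manifold group, over any field, has a Hughes-free division ring of fractions. Let $\D$ be this ring for $K\Gamma$. For $U\le\Gamma$ let $\D_U$ be the division closure of $KU$ in $\D$. We need the following properties; see also \cite[Section 2]{JL25}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{Duniq} $\D$ is unique \cite{Hu70}. Hence every automorphism of $\Gamma$ extends to $\D$.
\item\label{Dlin} For $N\le U\le\Gamma$ the multiplication map $\D_N\otimes_{KN}KU\to\D_U$ is injective \cite[Corollary 8.3]{Gr20}.
\item\label{Dser} Fix a Conradian left order on $\Gamma$, and let $K((\Gamma))$ be the space of formal sums $\sum a_gg$ with well-ordered support. The left action of $K\Gamma$ on $K((\Gamma))$ extends to $\D$ \cite[Theorem 8.1]{Gr20}.
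\item\label{Dfree} If $U$ is free, then submodules of free $KU$-modules are free, and an $a\times b$ matrix over $KU$ of rank $r$ over $\D_U$ is a product of an $a\times r$ and an $r\times b$ matrix over $KU$ \cite{Co06,Le74}.
\end{enumerate}

Given $Y\to M$, we replace $M$ by the mapping cylinder, let $\widetilde Y$ be the preimage of $Y$ in the universal cover $\widetilde M$, and put
\[
b_i^K(M,Y)=\frac1{[G:\Gamma]}\dim_{\D}H_i\big(\D\otimes_{K\Gamma}C_*(\widetilde M,\widetilde Y;K)\big).
\]
By \ref{Dlin} this does not depend on $\Gamma$, and $b_i^{\C}=\bt_i$ by \cite{JLA20}. Clearly $b_0^K(M,Y)$ equals $1/|G|$ if $Y$ is empty, and $0$ otherwise.

\section{Basics of cuts}\label{sec:cuts}

Throughout this section $(M,R_+,R_-,\gamma)$ is a connected sutured manifold.

\begin{lemma}\label{lem:mod2}
Let $S$ be a compact properly embedded surface whose boundary consists of one core circle of each annulus of $\gamma$. Then $S$ is a cut if and only if $[S]=[R_-]$ in $H_2(M,\gamma;\Z/2)$. In this case $S$ can be oriented so that the equality holds over $\Z$.
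\end{lemma}
\begin{proof}
For a cut, $W_-$ provides an integral homology. Conversely, assume the equality mod $2$. Then $S$ has even intersection number with loops and with arcs whose ends both lie in $R_-$ or both lie in $R_+$. It has odd intersection number with arcs from $R_-$ to $R_+$. So $M\setminus S$ has a two-coloring that changes across $S$ and separates $R_-$ from $R_+$.
\end{proof}

\begin{lemma}\label{lem:surgery}
Let $M$ be irreducible, let $S$ be a sphere-free cut, and let $D$ be a disk in the interior of $M$ with $D\cap S=\partial D$. Surgery along $D$, followed by the removal of spheres, gives a sphere-free cut $S'$ with $\chi(S')\ge\chi(S)$.
\end{lemma}
\begin{proof}
Neither operation changes the homology class. Surgery raises $\chi$ by $2$, and it creates at most one sphere because $S$ had none.
\end{proof}

Surgery along an essential curve lowers $\sum_j(2-\chi(S_j))^2$, where the $S_j$ are the components of $S$. So repeated compression of a compact surface always terminates.

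\begin{lemma}\label{lem:norm}
If $M$ is irreducible and $\gamma$ is incompressible, then $x_M([R_-])$ is the minimum of $-\chi(S)$ over all sphere-free cuts $S$.
\end{lemma}
\begin{proof}
A sphere-free cut has no disk components, so $-\chi(S)=\chi_-(S)\ge x_M([R_-])$.

Conversely, let $T$ realize the norm. Cap off the boundary curves that are inessential in $\gamma$, innermost first, and discard spheres. Now every component of $T$ has $\chi\le0$, and $-\chi(T)\le x_M([R_-])$. The boundary of $T$ consists of an odd number of parallel curves in each annulus of $\gamma$ and an even number in each torus. Join adjacent curves in pairs by annuli in $\gamma$, and push these annuli into $M$. This preserves $\chi$ and the class mod $2$, and it creates no spheres. By Lemma~\ref{lem:mod2} the result is a cut.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We call a cut \emph{perfect} if $\bt_1(W_-,R_-;G)=\bt_1(W_+,R_+;G)=0$.

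\subsection{Every cut gives a lower bound}

\begin{lemma}\label{lem:lower}
Every cut satisfies $\bt_1(M,R_-)\ge\varepsilon_--\frac12(\chi(R_+)+c(S))$, with equality if and only if it is perfect.
\end{lemma}
\begin{proof}
All coefficients come from $G$. Let $r$ be the dimension of the image of $\Ht_1(W_-,R_-)\to\Ht_1(M,R_-)$. The sequence of the triple $(M,W_-,R_-)$ gives
\[
\bt_1(M,R_-)-\varepsilon_-=r+\bt_1(M,W_-)-\bt_0(M,W_-)-\bt_0(W_-,R_-).
\]
By excision, duality and \ref{Ltor} we have
\[
\bt_i(M,W_-)=\bt_i(W_+,S)=\bt_{3-i}(W_+,R_+).
\]
Since $2\chi(W_+)=\chi(S)+\chi(R_+)$, we also have $\chi(W_+,S)=\frac12(\chi(R_+)-\chi(S))$. The Euler--Poincar\'e formula now yields
\[
\bt_1(M,W_-)-\bt_0(M,W_-)=\tfrac12(\chi(S)-\chi(R_+))+\bt_1(W_+,R_+)-\bt_0(W_+,R_+).
\]
Substituting and using \ref{L0}, we obtain
\[
\bt_1(M,R_-)=\varepsilon_--\tfrac12\big(\chi(R_+)+c(S)\big)+r+\bt_1(W_+,R_+).
\]
The last two terms are non-negative, and they vanish for a perfect cut. Conversely, suppose they vanish. Then $\bt_2(M,W_-)=\bt_1(W_+,R_+)=0$, so $\bt_1(W_-,R_-)=r=0$.
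\end{proof}

\subsection{Perfect cuts exist}
The sides of a minimal cut are usually not balanced. We balance them by doubling, and we show that the double is taut by folding surfaces back. The cut-and-paste technique is the standard one, as in \cite{Ga83}.

\begin{prop}\label{prop:side}
Let $(W,R,S,\gamma)$ be a connected irreducible sutured manifold in which $\gamma$ consists of annuli. Suppose that $S$ is incompressible and sphere-free, and that $\chi(T)\le\chi(S)$ for every sphere-free cut $T$ of $W$. Then $\bt_1(W,R)=0$.
\end{prop}
\begin{proof}
Suppose first that $R$ has a compressing disk $D$. Cutting along $D$ gives $(W',R',S,\gamma)$, where $W'$ has one or two components. They are irreducible and $\pi_1$-injective in $W$.

Each component satisfies the hypotheses. To see this, complete a sphere-free cut of one component by a parallel copy of the part of $S$ in the other. Adding the $1$-handle $D\times I$ to the positive side then gives a cut of $W$.

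The pair $(R\cup D\times I,R)$ has homology only in degree $2$. So excision and \ref{Lind} give $\bt_1(W,R)\le\bt_1(W',R')$. By induction we may assume that $R$ is incompressible.

If $W$ is a ball, then $S$ is a union of disks. Thus $R$ is connected and $H_1(W,R)=0$. If $R=\emptyset$, then the empty surface is a cut, so $\chi(S)\ge0$. Then $\partial W=S$ is empty or toroidal, and \ref{LL} applies.

In the remaining case $\partial W$ is non-empty and sphere-free, so $\pi_1(W)$ is infinite. Moreover $\gamma$ is incompressible. Indeed, if the core of an annulus were null-homotopic, the adjacent components of $R$ and $S$ would be disks, and $\partial W$ would contain a sphere. In particular $S$ has no disk components.

Let $X=W\cup_R\tau W$ be the double of $W$ along $R$, with reflection $\tau$. The sutured manifold $(X,\tau S,S,\gamma\cup\tau\gamma)$ satisfies all hypotheses of Theorem~\ref{thm:H}.

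\smallskip\noindent\emph{Claim. $X$ is taut.}

By Lemma~\ref{lem:norm} it suffices to show that $\chi(T)\le\chi(S)$ for every sphere-free cut $T$ of $X$. Isotope $T$ so that $\partial T$ consists of the cores of $\gamma$ and $T$ is transverse to $R$. Then $T\cap R$ consists of closed curves. If one of them bounds a disk in $R$, apply Lemma~\ref{lem:surgery} to an innermost such disk. After finitely many steps all curves of $T\cap R$ are essential in $R$, and hence in $X$.

Put $T_1=T\cap W$ and $T_2=\tau(T\cap\tau W)$. Both are surfaces in $W$. Tilt $T$ in a collar of $R$, so that near $R$ they meet only in their common boundary curves $T\cap R$. Elsewhere make them transverse. Their remaining intersection consists of closed curves in the interior of $W$, which we call double curves.

Suppose that a double curve bounds a disk in $T_1$ or $T_2$. Choose such a disk $D$ with no double curve in its interior. If $D\subset T_2$, apply Lemma~\ref{lem:surgery} to $T$ and $D$. If $D\subset T_1$, apply it to $T$ and $\tau D$. This lowers the number of double curves and leaves $T\cap R$ unchanged. So we may assume that there is no such disk.

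Now cut $T_1$ and $T_2$ along the double curves. No resulting piece is a sphere. No piece is a disk either, because the curves of $\partial T$ and $T\cap R$ are essential in $X$. So every piece has $\chi\le0$.

Glue $T_1$ to $T_2$ along $T\cap R$ and push the crease off $R$. Resolve each double curve by cut-and-paste, which is possible because $T_1$ and $T_2$ are two-sided. We get an embedded surface $T'\subset W$ assembled from the same pieces. Hence $T'$ is sphere-free and $\chi(T')=\chi(T)$. Its class mod $2$ is the image of $[T]=[S]$ under the folding map $(X,\gamma\cup\tau\gamma)\to(W,\gamma)$, so it equals $[S]$. By Lemma~\ref{lem:mod2}, $T'$ is a cut of $W$. Therefore $\chi(T)=\chi(T')\le\chi(S)$, which proves the claim.

\smallskip
Theorem~\ref{thm:H} now gives $\bt_2(X,S)=0$. By excision, duality and \ref{Lind} we have $\bt_3(X,W)=\bt_3(W,R)=\bt_0(W,S)=0$. The sequence of the triple $(X,W,S)$ shows that $\bt_2(W,S)=0$. By duality $\bt_1(W,R)=0$.
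\end{proof}

\begin{prop}\label{prop:perfect}
Every connected sutured manifold $M$ has a perfect cut. If $M$ is irreducible, the cut can be chosen incompressible, sphere-free, and of maximal Euler characteristic among sphere-free cuts.
\end{prop}
\begin{proof}
Assume first that $M$ is irreducible. Pushing $R_-$ into $M$ and discarding spheres gives a sphere-free cut. The Euler characteristic of any sphere-free cut is at most the number of annuli in $\gamma$, so we can choose one, $S$, for which it is maximal. By Lemma~\ref{lem:surgery} and the loop theorem we may take $S$ incompressible. The components of $W_\pm$ are then irreducible and $\pi_1$-injective.

Let $W$ be a component of $W_+$. Give it the sutured structure whose negative part is $S\cap W$ and whose positive part $R$ is the union of $R_+\cap W$ and the tori of $\gamma$ in $W$. If $T$ is a sphere-free cut of $W$, then replacing $S\cap W$ by $T$ gives a sphere-free cut of $M$. Hence $\chi(T)\le\chi(S\cap W)$, and Proposition~\ref{prop:side} gives $\bt_1(W,R)=0$. By \ref{Lind} and \ref{Ltor} we get $\bt_1(W_+,R_+;G)=0$. The same argument applies to $W_-$.

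For general $M$, Kneser's theorem provides a finite union $\Sigma$ of disjoint spheres with the following property. Removing a neighborhood $\Sigma\times I$ and capping off the new boundary spheres yields irreducible sutured manifolds $M_j$. Their fundamental groups inject into $G$.

Choose a perfect cut of each $M_j$. We may assume that the capping balls are small and disjoint from the cut surfaces. If a capping ball lies in the negative side, transfer a slightly larger ball to the positive side. Removing an interior ball from a side, or adding a ball as a new component, does not change first homology. So the cuts remain perfect, and now all capping balls lie in the interiors of the positive sides.

Let $W_+$ be the union of the positive sides with the capping balls removed. Let $W_-$ be the disjoint union of the negative sides and $\Sigma\times I$. The components of $\Sigma\times I$ are simply connected, so this cut of $M$ is perfect by \ref{Lind}.
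\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $K=\C$]
The values of $\bt_0$ and $\bt_3$ follow from \ref{L0}, \ref{Ltor} and duality. Lemma~\ref{lem:lower} and Proposition~\ref{prop:perfect} give the formula for $\bt_1$ and show that the minimal cuts are exactly the perfect ones. The formula for $\bt_2$ follows from $\chi(M,R_-)=\frac12(\chi(R_+)-\chi(R_-))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm} for $K=\C$]
Take the incompressible perfect cut $S$ of Proposition~\ref{prop:perfect}. An isolated component is either all of $M$ or has a boundary component which is an incompressible closed surface of positive genus. In both cases its image in $G$ is infinite. So $c(M,\gamma)=-\chi(S)$, and this equals $x$ by Lemma~\ref{lem:norm}. The surfaces $R_\pm$ have no disk or sphere components, so $\chi(R_\pm)=-\chi_-(R_\pm)$. This gives the Betti numbers.

Every component of $R_-$ has infinite image in $G$, so $\bt_1(R_-;G)=\chi_-(R_-)$. By \ref{LL} the kernel of $\Ht_1(R_-;G)\to\Ht_1(M)$ has dimension $\bt_2(M,R_-)$. The last assertion follows.
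\end{proof}

\section{Arbitrary pairs and arbitrary fields}\label{sec:pairs}

Let $G$, $\Gamma$, $K$ and $\D$ be as in Section~\ref{sec:fields}. Modules are left $K\Gamma$-modules unless we say otherwise. Unadorned tensor products are taken over $K$ and carry the diagonal action. We write
\[
\Tor_i(V)=\Tor_i^{K\Gamma}(\D,V),\qquad\beta_i(V)=\frac{\dim_\D\Tor_i(V)}{[G:\Gamma]}.
\]

\subsection{Null modules}
For $U\le\Gamma$, call a $KU$-module $V$ \emph{null} if $\D_U\otimes_{KU}V=0$. Equivalently, $V$ has no non-zero homomorphism to $\D_U$, or to any left $\D_U$-vector space. Quotients, sums and extensions of null modules are null. So every module has a largest null submodule, and the quotient by it is \emph{reduced}, by which we mean that it has no non-zero null submodule.

\begin{prop}\label{prop:P}
For every module $V$ we have $\Tor_i(V)=0$ for $i\ge2$. Every element of $\Tor_1(V)$ lies in the image of $\Tor_1(T)$ for some finitely generated null submodule $T\subset V$.
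\end{prop}
\begin{proof}
Linnell's class $\mathcal C$ is the smallest class of groups that contains the free groups and is closed under directed unions and under extensions with elementary amenable quotient. It contains all $3$-manifold groups \cite[Theorem 1.4]{KL24}, in particular $\Gamma$. We prove the statement for $KU$ and $\D_U$, where $U\le\Gamma$, by induction along the construction of $\mathcal C$. Note that the elements with the required property form a subspace, since the sum of two finitely generated null submodules is again one.

\emph{Free groups.} Let $U$ be free and $\Lambda=KU$. The higher $\Tor$ groups vanish by \ref{Dfree}. The module $V$ is a direct limit of finitely presented modules, and images of null modules are null. So we may assume that $V$ is the cokernel of an injective map $A\colon\Lambda^a\to\Lambda^b$.

Let $r$ be the rank of $A$ over $\D_U$. By \ref{Dfree} we can factor $A$ as
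\[
\Lambda^a\xrightarrow{\,B\,}\Lambda^r\xrightarrow{\,C\,}\Lambda^b .
\]
Over $\D_U$ the map $B$ is surjective and $C$ is injective. Thus $T'=\operatorname{coker}B$ is null, and $C$ induces a map $T'\to V$. On $\Tor_1$ this map is the inclusion of $\ker(\D_U\otimes_\Lambda B)$ in $\ker(\D_U\otimes_\Lambda A)$, which is an equality. We take for $T$ the image of $T'$.

\emph{Passing to larger subgroups.} If $N\le U$ and $T$ is a finitely generated null $KN$-submodule of $V$, then $KU\cdot T$ is a finitely generated null $KU$-module, being a quotient of $KU\otimes_{KN}T$. It therefore suffices to show that $\Tor_i^{KU}(\D_U,V)$ is spanned by the images of the groups $\Tor_i^{KN}(\D_N,V)$, for subgroups $N$ that have already been treated.

If $U$ is a directed union of such subgroups $N$, then $\D_U$ is the union of the $\D_N$, and $\Tor$ commutes with direct limits.

Suppose instead that $N$ is normal in $U$ and $U/N$ is amenable. By \ref{Dlin} the subring $E\subset\D_U$ generated by $\D_N$ and $U$ is $\D_N\otimes_{KN}KU$, a crossed product of $\D_N$ with $U/N$. It is a domain, and hence an Ore domain by Tamari's theorem on amenable groups (see \cite[Section 2]{Ki20}). So its field of fractions $\D_U$ is flat over $E$. A free $KU$-resolution of $V$ is also free over $KN$, and we obtain
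\[
\Tor_i^{KU}(\D_U,V)\cong\D_U\otimes_E\Tor_i^{KN}(\D_N,V).\qedhere
\]
\end{proof}

The idea of untwisting a diagonal action by means of Malcev--Neumann series, used in the next lemma, is borrowed from Jaikin-Zapirain and Linton \cite{JL25}.

\begin{lemma}\label{lem:tensor}
If $V$ is reduced and $W$ is any module, then $V\otimes W$ is reduced.
\end{lemma}
\begin{proof}
We first embed $\D\otimes W$ in a $\D$-vector space. By \ref{Dser}, the map $d\mapsto d\cdot1$ embeds $\D$ in $K((\Gamma))$. For a $K$-linear form $\lambda$ on $W$ define
\[
\Theta_\lambda\colon K((\Gamma))\otimes W\to K((\Gamma)),\qquad
\Big(\sum a_gg\Big)\otimes w\mapsto\sum a_g\lambda(g^{-1}w)\,g .
\]
These maps are $\Gamma$-equivariant. If all of them kill $\sum_j(\sum_g a_{j,g}g)\otimes w_j$, with the $w_j$ linearly independent, then $\sum_ja_{j,g}w_j=0$ for every $g$, so all $a_{j,g}$ vanish. Thus $\D\otimes W$ embeds in a product of copies of $K((\Gamma))$. In particular it is reduced.

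Now let $N\subset V\otimes W$ be a non-zero null submodule. Let $V_0\subset V$ be the smallest subspace with $N\subset V_0\otimes W$. It is a non-zero submodule, so it is not null, and there is a non-zero homomorphism $\psi\colon V_0\to\D$. By minimality $N\not\subset\ker\psi\otimes W$. Hence $(\psi\otimes\mathrm{id})(N)$ is a non-zero null submodule of $\D\otimes W$, a contradiction.
\end{proof}

\subsection{Permutation modules}
Let $\Omega$ be a non-empty $G$-set, and let $I(\Omega)$ be the kernel of the augmentation $K\Omega\to K$. A \emph{congruence} is a $G$-invariant equivalence relation $\rho$ on $\Omega$. We write $I_\rho$ for the kernel of $K\Omega\to K[\Omega/\rho]$. The following lemma is the key step.

\begin{lemma}\label{lem:coideal}
For every congruence $\rho$, the largest null submodule $N$ of $I_\rho$ equals $I_\sigma$ for a congruence $\sigma\subset\rho$.
\end{lemma}
\begin{proof}
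By \ref{Duniq}, elements of $G$ carry null submodules to null submodules, so $N$ is $G$-invariant. Put
\[
Q=K\Omega/N,\qquad Q_0=I_\rho/N,\qquad\bar Q=Q/Q_0=K[\Omega/\rho],
\]
and let $\pi\colon K\Omega\to Q$ be the projection. The module $Q_0$ is reduced. Consider the homomorphism
\[
\Delta\colon K\Omega\to Q\otimes Q,\qquad\omega\mapsto\pi(\omega)\otimes\pi(\omega)\quad(\omega\in\Omega).
\]
Its composition with $Q\otimes Q\to\bar Q\otimes\bar Q$ factors through $K[\Omega/\rho]$. So $\Delta(N)$ lies in the kernel of $Q\otimes Q\to\bar Q\otimes\bar Q$. This kernel contains $Q_0\otimes Q$, with quotient $\bar Q\otimes Q_0$. Both are reduced by Lemma~\ref{lem:tensor}, so the kernel is reduced. Since $\Delta(N)$ is null, it is zero.

Thus there is a linear map $Q\to Q\otimes Q$ that sends every $q\in\pi(\Omega)$ to $q\otimes q$. These elements $q$ are non-zero, as they have augmentation $1$. We claim that they are linearly independent. Otherwise $q=\sum a_iq_i$, with the $q_i\in\pi(\Omega)$ independent and different from $q$. Applying the map gives
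\[
\sum_{i,j}a_ia_j\,q_i\otimes q_j=\sum_ia_i\,q_i\otimes q_i .
\]
So at most one $a_i$ is non-zero, and it then equals $1$. Hence $q$ is zero or one of the $q_i$, a contradiction.

It follows that $N=I_\sigma$, where $\sigma$ relates $\omega$ and $\omega'$ if and only if $\pi(\omega)=\pi(\omega')$.
\end{proof}

\begin{prop}\label{prop:closure}
If $\beta_1(I(\Omega))$ is finite, then there is a congruence $\rho$, generated by finitely many pairs, such that
\[
\beta_0(I(\Omega/\rho))=\beta_0(I(\Omega))\qquad\text{and}\qquad\beta_1(I(\Omega/\rho))=0 .
\]
\end{prop}
\begin{proof}
By Proposition~\ref{prop:P} there is a finitely generated null submodule $T\subset I(\Omega)$ such that $\Tor_1(T)\to\Tor_1(I(\Omega))$ is onto. Let $F\subset\Omega$ be a finite set containing the supports of generators of $T$. Whether $T\subset I_\rho$ depends only on the restriction $\rho|_F$, and it holds for the congruence with a single class.

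Among the congruences with $T\subset I_\rho$, choose one for which $\rho|_F$ is minimal. Replace it by the congruence generated by $\rho|_F$, which has the same restriction to $F$. Let $\sigma\subset\rho$ be given by Lemma~\ref{lem:coideal}. Since $T$ is null, we have $T\subset I_\sigma$. Minimality gives $\sigma|_F=\rho|_F$, and hence $\sigma=\rho$. So $I_\rho$ is null.

Now consider the exact sequence
\[
0\to I_\rho\to I(\Omega)\to I(\Omega/\rho)\to0 .
\]
We have $\Tor_0(I_\rho)=0$, and $\Tor_1(I_\rho)\to\Tor_1(I(\Omega))$ is onto because $T\subset I_\rho$. Both assertions follow from the long exact sequence.
\end{proof}

\subsection{The Betti numbers of a pair}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $L\le G$ be finitely generated. The set $G/L$ consists of $[G:\Gamma]/[L:L\cap\Gamma]$ orbits of $\Gamma$, with stabilizers isomorphic to $L\cap\Gamma$. This group has a finite classifying space. By Shapiro's lemma and Proposition~\ref{prop:P}, the numbers $\beta_i(K[G/L])$ are finite, vanish for $i\ge2$, and satisfy
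\[
\beta_0(K[G/L])-\beta_1(K[G/L])=\chi(L).
\]
Since $b_i^K(M)=\beta_i(K)$ for $i\le1$, the case $L=G$ proves the first formula for $Y=\emptyset$.

Let $Y\neq\emptyset$ and $\Omega=\pi_0(\widetilde Y)$. The orbits of $G$ on $\Omega$ correspond to the components $Z$ of $Y$, with stabilizers $G_Z$. The sequence $0\to I(\Omega)\to K\Omega\to K\to0$ shows that $\beta_1(I(\Omega))$ is finite and that
\begin{equation}\label{eq:euler}
\beta_0(I(\Omega))-\beta_1(I(\Omega))=\chi_G(Y)-\chi(G).
\end{equation}
The free chain complex $C_*(\widetilde M,\widetilde Y;K)$ has $H_0=0$ and $H_1=I(\Omega)$. Therefore
\[
b_0^K(M,Y)=0\qquad\text{and}\qquad b_1^K(M,Y)=\beta_0(I(\Omega)).
\]

Attach finitely many edges to $Y$ to form $Y'\to M$. This replaces $\Omega$ by $\Omega'=\Omega/\rho$, where $\rho$ is generated by one pair for each edge. Every congruence generated by finitely many pairs arises in this way, since $\widetilde M$ is connected. The map $I(\Omega)\to I(\Omega')$ is onto, so \eqref{eq:euler} for $Y'$ gives
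\[
b_1^K(M,Y)\ge\beta_0(I(\Omega'))\ge\beta_0(I(\Omega'))-\beta_1(I(\Omega'))=\chi_G(Y')-\chi(G).
\]
For the congruence of Proposition~\ref{prop:closure} both inequalities are equalities. This proves the first formula. If $Y$ is connected, the groups $G_{Y'}$ are exactly the finitely generated subgroups containing $G_Y$, which gives the second.

Finally let $Y$ be a subcomplex, and let $\widehat M$ be the finite cover corresponding to $\Gamma$. A relative $3$-cycle with coefficients in $\D$ is a locally constant section of $\D$, twisted by the orientation character, over the preimage of $M\setminus Y$ in $\widehat M$. It must vanish on the components that meet $\partial\widehat M$. It also vanishes on the components with non-trivial image in $\Gamma$, because $g\pm1$ is invertible in $\D$ for $g\ne1$. Each remaining component contributes one dimension.

Since $\Gamma$ is torsion-free, these remaining components are the lifts of those components $Z$ of $M\setminus Y$ that miss $\partial M$ and have $G_Z$ finite. Such a $Z$ has $[G:\Gamma]/|G_Z|$ lifts. This gives the value of $b_3^K$. So $b_0^K$, $b_1^K$ and $b_3^K$ do not depend on $K$. Neither does $b_2^K$, because the alternating sum is $\chi(M)-\chi(Y)$.
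\end{proof}

Taking $Y=R_-$ gives $b_i^K(M,R_-)=\bt_i(M,R_-)$ for all $i$ and $K$. This completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:norm}.

\section{Applications}\label{sec:app}

In \cite{He18}, norm minimizing surfaces are characterized by the vanishing of $\ell^2$-Betti numbers. With the exact formula, the Thurston norm can be read off from a surface that is not minimizing.

\begin{cor}
Let $N$ be a closed connected oriented irreducible $3$-manifold, and let $\Sigma\subset N$ be a connected oriented non-separating surface. Let $N_k$ be the $k$-fold cyclic cover dual to $\Sigma$. Let $M_k$ be $N_k$ cut open along one lift of $\Sigma$, with boundary $\Sigma_-\sqcup\Sigma_+$. Then for every field $K$
\[
x_N([\Sigma])\le\chi_-(\Sigma)-2\,b_1^K(M_k,\Sigma_-),
\]
with equality for all sufficiently large $k$.
\end{cor}
\begin{proof}
The manifold $N_k$ is irreducible, and a ball in it cannot contain a non-separating surface. So $M_k$ is irreducible. Its fundamental group is infinite by \ref{Ltor}. By Corollary~\ref{cor:norm}, with $\gamma=\emptyset$, the right-hand side equals $x_{M_k}([\Sigma_-])$.

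The preimage of $\Sigma$ in $N_k$ represents $k[\Sigma_-]$, and it has norm $k\,x_N([\Sigma])$ by \cite[Corollary 6.13]{Ga83}. Hence
\[
x_{M_k}([\Sigma_-])\ge x_{N_k}([\Sigma_-])=x_N([\Sigma]).
\]
Conversely, a surface realizing $x_N([\Sigma])$ is a level set of a map $N\to S^1$ dual to $[\Sigma]$. It lifts to a compact surface separating the two ends of the infinite cyclic cover. For large $k$, a translate of this lift lies in $M_k$ and is homologous there to $\Sigma_-$.
\end{proof}

The second application is the group-theoretic form of Theorem~\ref{thm:pairs}.

\begin{cor}\label{cor:sub}
Let $G$ be a locally indicable fundamental group of a compact $3$-manifold, let $K$ be a field, and let $\D$ be the Hughes-free division ring of $KG$. For every finitely generated $H\le G$, the kernel of $H_1(H;\D)\to H_1(G;\D)$ has dimension
\[
\max\{\chi(L)\mid H\le L\le G,\ L\text{ finitely generated}\}-\chi(H).
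\]
In particular, let $G$ be a free group of finite rank. Then in every characteristic this map is injective if and only if $H$ lies in no subgroup of $G$ of smaller rank.
\end{cor}
\begin{proof}
Take $\Gamma=G$, and let $Y$ be a finite wedge of circles with $G_Y=H$. Since $\Tor_2(K)=0$, the kernel is $\Tor_1(I(G/H))$. By \eqref{eq:euler} its dimension is $b_1^K(M,Y)+\chi(G)-\chi(H)$. Now apply Theorem~\ref{thm:pairs}. For the last statement, let $M$ be a handlebody.
\end{proof}

\end{document}
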